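# Binding Capacity of an Attractive Impurity for Repulsive Bosons in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many repulsive bosons a single mobile impurity can bind on a line when all interactions are δ-functions. Let $\beta=m_L/m_H$ and $Z=|g_{HL}|/g_{HH}$. We prove that the binding energy saturates at $N_*=Z\,F(\beta Z)\,G(\beta Z^3)$ bosons, with a relative error that vanishes uniformly in the $(\beta,Z)$ plane as $N_*$ grows. The function $F$ is fixed by two coupled differential equations, and $G$ by the Lieb-Liniger equation of state. Beyond saturation, all further atoms together add at most an exponentially small binding energy. The capacity is not monotonic in the mass ratio. As the impurity is made lighter, it falls from $2Z$ to $Z$ and then rises to $(36/\pi^2\beta)^{1/3}$.

## I. INTRODUCTION

Atoms in tight waveguides form one-dimensional gases with tunable contact interactions [1], and such gases have been doped with impurities of a different mass [2]. An attractive impurity gathers background atoms into clusters, whose energies decide which inelastic collisions can occur. We consider $N$ identical bosons (H) and one impurity (L), with $\hbar=1$:

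$$
H_N=-\frac{\partial_y^2}{2m_L}-\sum_{j=1}^N\frac{\partial_j^2}{2m_H}+g_{HH}\sum_{i<j}\delta(x_i-x_j)+g_{HL}\sum_{j=1}^N\delta(x_j-y).\tag{1}
$$

Here $g_{HL}<0<g_{HH}$. The problem depends on $\beta=m_L/m_H$ and $\lambda=g_{HH}/g_{HL}$, and we write $Z=-1/\lambda$. Let $E_N$ be the bottom of the spectrum. It is nonincreasing in $N$, and we set $E_\infty=\inf_N E_N$. The cluster $\mathrm H_N\mathrm L$ is bound if $E_N<E_{N-1}$.

Mehta and Morehead [3] mapped the $(\beta,\lambda)$ plane for $N=2,3$ numerically, in the Born-Oppenheimer approximation. The trimer had been solved numerically by Kartavtsev *et al.* [4], and its Born-Oppenheimer limit has since been studied rigorously [5].

Results for large $N$ concern two edges of the plane. For impenetrable H atoms, Tononi, Givois and Petrov [6] solved $N\le5$ numerically and predicted from Thomas-Fermi theory that $(36/\pi^2\beta)^{1/3}$ atoms can be bound. For a static impurity, Gross-Pitaevskii theory gives $2Z+1$ atoms [7,8]. The same static functional has been derived rigorously for atoms in very strong magnetic fields [9]. The mean-field binding condition that has been applied to a mobile impurity does not depend on its mass [8,10].

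Here we find the capacity throughout the plane, starting from Eq. (1) with no uncontrolled approximation. It involves two functions. The first is $F(\gamma)=\int\psi^2/\int\phi^2$, where $(\phi,\psi)$ is the positive, even solution, decreasing to zero for $x>0$, of

$$
-\phi''+\phi=2\psi^2\phi,\qquad -\gamma\psi''=2(\phi^2-\psi^2)\psi.\tag{2}
$$

Equations of this type describe self-trapped impurities in a condensate [11]. For the second function, let $P_1(\mu)$ be the zero-temperature pressure of the Lieb-Liniger gas $-\sum\partial_j^2+2\sum_{i<j}\delta(x_i-x_j)$, and put $p(\mu)=2P_1(\mu)/\mu$. Then $G(\tau)$ is given parametrically by

$$
\tau=\frac{\mathcal I^2}{4},\quad G=\frac{2\mathcal J}{\mathcal I},\quad
\mathcal I=\int_0^{\mu_0}\!\frac{d\mu}{\sqrt{p(\mu_0)-p(\mu)}},\quad
\mathcal J=\int_0^{\mu_0}\!\frac{P_1'(\mu)\,d\mu}{\mu\sqrt{p(\mu_0)-p(\mu)}}.\tag{3}
$$

We show below that both definitions are unambiguous.

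**Theorem.** *Let*

$$
N_*=Z\,F(\beta Z)\,G(\beta Z^3).\tag{4}
$$

*For every $\epsilon\in(0,1)$ there are $\delta>0$ and $K_0$ such that, for all $\beta,Z>0$ with $Z+\beta^{-1/3}\ge K_0$:*

*(i) $E_N-E_\infty\ge\delta\,|E_\infty|$ for all $N\le(1-\epsilon)N_*$;*

*(ii) $E_N-E_\infty\le e^{-\delta N_*}|E_\infty|$ for all $N\ge(1+\epsilon)N_*$.*

*The functions $F$ and $G$ are continuous. They satisfy $1<F<2$, $F(0^+)=1$, $F(\infty)=2$, $G(\infty)=1$, and $\tau^{1/3}G(\tau)\to(36/\pi^2)^{1/3}$ as $\tau\to0$.*

The two earlier predictions are thus the ends of a single curve. Between them lies a range $Z^{-3}\ll\beta\ll Z^{-1}$ in which the impurity holds only half as many atoms as a static one. Statement (ii) does not exclude further clusters with exponentially small binding energy.

## II. ADIABATIC SOLUTION

### A. Scaling

Define

$$
K=Z+\beta^{-1/3},\quad u=\frac ZK,\quad A=\frac1{1+\beta K},\quad B=1-A,\quad h=BK^2 .
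$$

We use the length unit $\ell=(1+\beta K)/(m_L|g_{HL}|K)$ and the energy unit $|g_{HL}|K/2\ell$. Then

$$
H_N=-A\partial_y^2+T-\frac2K\sum_j\delta(x_j-y),\qquad
T=-\frac BK\sum_j\partial_j^2+\frac2{uK^2}\sum_{i<j}\delta(x_i-x_j).\tag{5}
$$

Note that $1/h=(1-u)^3+K^{-2}$, so $h\ge1/2$ for $K\ge1$.

All limits are taken along a sequence with $K\to\infty$ and $(A,u)\to(a,v)$. If $v<1$, then $a=1$ and $h\to h_v=(1-v)^{-3}$. If $v=1$, then $h\to\infty$. The possible limits therefore form the two sides $a=1$ and $v=1$ of the unit square, a compact set that we call $\Sigma$. Positive constants $c,C$ may depend on $(a,v)$.

The bottom of the spectrum without symmetry constraint is the bosonic one, so we impose no symmetry. We repeatedly use the localization formula $-\Delta=\sum_i\chi_i(-\Delta)\chi_i-\sum_i|\nabla\chi_i|^2$, valid when $\sum_i\chi_i^2=1$ [12].

### B. Heavy-Particle Problem

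We need the following known properties of the gas $-\sum\partial_j^2+2g\sum_{i<j}\delta(x_i-x_j)$ [13,14]. At density $n$, its energy per length tends to $n^3e(g/n)$ in the thermodynamic limit, for both Neumann and Dirichlet walls. This expression is convex in $n$. The function $e$ is increasing and concave, with $e(\gamma)/\gamma\to1$ as $\gamma\to0$ and $e(\infty)=\pi^2/3$.

The limiting form of $T$ is

$$
\mathcal T[n]=(1-a)\int(\partial_x\sqrt n)^2+\int f(n),\qquad f(n)=h_vn^3e\!\left(\frac1{h_vvn}\right).\tag{6}
$$

At the endpoints, $f=\pi^2n^3/3$ for $v=0$ and $f=n^2$ for $v=1$. Let $P(\mu)=\sup_{n\ge0}[\mu n-f(n)]$. Since $f\ge c\min(n^2,n^3)$, we have $P(\mu)\le C(\mu^{3/2}+\mu^2)$ for $\mu\geq0$.

The first lemma is a local exclusion bound of the kind used in Ref. [15].

**Lemma 1.** *If an interval of length $d$ with Neumann walls holds $qK\ge2$ heavy atoms, then $T\ge c\min\{q^2/d,\;hq^3/d^2\}$.*

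*Proof.* On a square of side $d'$, the Poincaré and trace inequalities give

$$
\|\Psi\|^2\le C\Big(d'^2\|\nabla\Psi\|^2+d'\!\int|\Psi(x,x)|^2dx\Big).
$$

A pair in a cell of length $d'$ therefore has energy at least $c\min\{B/(Kd'^2),\,1/(K^2d')\}$. Put $k=qK$ and cut the interval into $\lfloor k/2\rfloor$ equal Neumann cells, so that $d'\le3d/k$. Every distribution of the atoms over the cells contains at least $k/4$ disjoint pairs that share a cell. Adding their energies gives the claim. ∎

By Neumann bracketing, the same bound holds on the whole line as an operator inequality, with $qK$ the number of atoms in the interval.

**Lemma 2.** *Consider heavy-atom states with one-body densities $Kn_K$ and bounded $\langle T\rangle$. Along a subsequence, $n_K$ converges weakly on bounded sets to a function $n$, and $\liminf\langle T\rangle\ge\mathcal T[n]$. If $a<1$, the convergence is locally uniform.*

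*Proof.* Lemma 1 bounds $n_K$ in $L^1$ on bounded sets, so a subsequence converges to a measure $n$. We now use the cell method of Ref. [14].

Let $T^\theta$ be $T$ with its kinetic part multiplied by $\theta$. Take $\theta=1$ if $v<1$, and any $\theta\in(0,1)$ if $v=1$. Fix $h'<\theta\lim h$ and $u'>v$, and cut the line into Neumann cells of length $d/K$. After a dilation by $K$, the operator $KT^\theta$ in each cell dominates, for large $K$,

$$
-h'\sum_j\partial_j^2+\frac2{u'}\sum_{i<j}\delta(x_i-x_j)
$$

on an interval of length $d$. Let $E(k,d)$ be the $k$-atom ground-state energy of this operator, and let $P_d(\mu)=\max_k[\mu k-E(k,d)]/d$. For continuous, compactly supported $U\ge0$, summing over the cells gives

$$
\liminf\langle T^\theta\rangle\ge\int Un-\int P_d(U).
$$

By Lemma 1 the maximum in $P_d$ is attained at bounded $k/d$. Hence $P_d$ tends to the bulk pressure as $d\to\infty$. That pressure decreases to $P$ as $h'$ and $u'$ approach their limits. Taking the supremum over $U$ shows, by convex duality, that $n$ is a function and that $\liminf\langle T^\theta\rangle\ge\int f(n)$.

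The unused kinetic energy is at least $(1-\theta)B\int(\partial_x\sqrt{n_K})^2$ [16]. For $a<1$ this gives locally uniform convergence. The gradient term in Eq. (6) follows on letting $\theta\to0$. ∎

To show that $G$ is single-valued we need a bound on the compressibility. Let $f_1(n)=n^3e(1/n)$ and $\mu=f_1'(n)$.

**Lemma 3.** *The ratio $f_1/\mu^3$ is strictly decreasing in $\mu$.*

*Proof.* Let $Q$ be the Fermi rapidity, and let $\xi$ solve

$$
\xi(k)=1+\frac1\pi\int_{-Q}^Q\frac{\xi(k')\,dk'}{1+(k-k')^2},\qquad n=\frac1{2\pi}\int_{-Q}^Q\xi .
$$

Dots denote $d/dQ$. The standard Bethe-ansatz identities [17] are $\dot n=\xi(Q)^2/\pi$ and $d\mu/dn=2\pi^2n/\xi(Q)^4$. Thus

$$
g:=\frac{d\mu}{dn}=\frac{2n}{\dot n^2},\qquad \dot\mu=\frac{2n}{\dot n}.
$$

Shift the interval to $[-2Q,0]$. Every term in the iterative solution for the edge value $\xi(Q)$ then grows with $Q$. So $n$ is convex in $Q$, and $Q\dot n\ge n$.

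Next, the integral operator has Fourier symbol $1-e^{-|t|}$. The Cauchy-Schwarz inequality gives the Dirichlet principle

$$
2\pi n=\min_{w=1\text{ on }[-Q,Q]}\int\frac{dt}{2\pi}\frac{|\hat w(t)|^2}{1-e^{-|t|}},
$$

which expresses Gaudin's capacitor analogy [18]. Rescaling the interval to $[-1,1]$ changes the weight to

$$
\frac{Q}{1-e^{-|t|/Q}}=\frac Q2+\frac{Q^2}{|t|}+\sum_{j\ge1}\frac{2|t|Q^2}{t^2+4\pi^2j^2Q^2}.
$$

Each term is concave in $Q^2$, and hence so is $n$. Therefore $Q\ddot n\le\dot n$ and $Q\dot n\le2n$.

These bounds give $Q\le\dot\mu\le2Q$, so that $\mu\le Q^2\le Q\dot\mu$. They also give $\dot g/g=\dot n/n-2\ddot n/\dot n\ge-1/Q$. Consequently

$$
\frac d{dQ}\Big(3f_1-\frac{\mu^2}g\Big)=\mu\dot n+\frac{\mu^2\dot g}{g^2}\ge\mu\dot n\Big(1-\frac\mu{Q\dot\mu}\Big)\ge0 .
$$

For small $Q$ we have $\mu\simeq Q^2$, so the last inequality is strict there, and $3f_1-\mu^2/g$ starts from zero. It is therefore positive for all $Q>0$. The lemma follows from $d(f_1/\mu^3)/d\mu=(\mu^2/g-3f_1)/\mu^4$. ∎

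### C. Variational Problem

To count atoms near the impurity we add a weak auxiliary attraction. Let $W$ be smooth, even and nonincreasing for $x>0$, with $W=1$ on $[-R,R]$ and $W=0$ outside $[-2R,2R]$. For $0\le t\le1$ and $\int\phi^2=1$, define

$$
\mathcal F_t[\phi,n]=a\int\phi'^2+\mathcal T[n]-\int V_\phi n,\qquad V_\phi=2\phi^2+t\,W*\phi^2 .\tag{7}
$$

For $a=0$ we replace $\phi^2$ by $\delta(x)$ and omit the first term. Let $\mathcal E(\nu,t)$ be the infimum of $\mathcal F_t$ subject to $\int n\le\nu$, and put $\mathcal E_*=\mathcal E(\infty,0)$.

**Proposition 1.** *We have $-\infty<\mathcal E_*<0$, and $\mathcal F_0$ has exactly one even, decreasing minimizer. Its atom number $\nu_*=\int n$ is*

$$
\nu_*(a,1)=F\Big(\frac{1-a}a\Big),\qquad \nu_*(1,v)=v\,G\Big(\frac{v^3}{(1-v)^3}\Big)\qquad(0<a,v<1),\tag{8}
$$

*with $\nu_*(0,1)=2$, $\nu_*(1,1)=1$ and $\nu_*(1,0)=(36/\pi^2)^{1/3}$. Moreover,*

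$$
\mathcal E(\nu,0)>\mathcal E_*\ \text{ for }\nu<\nu_*,\qquad
\limsup_{t\to0}\frac{\mathcal E_*-\mathcal E(\infty,t)}t\le\nu_* .\tag{9}
$$

*Proof. Existence.* The bound on $P$, together with $\max\phi^2\le\|\phi'\|_2$, gives

$$
\int V_\phi n\le\tfrac14\mathcal T[n]+C(1+\|\phi'\|_2).
$$

For $a=0$ the same bound holds without $\|\phi'\|_2$, because $\max n^{3/2}\le C\mathcal T[n]$. So $\mathcal F_t$ is coercive, and remains so if $\mathcal T$ is halved. A widely spread trial pair with $n=\phi^2$ shows that $\mathcal E_*<0$.

Symmetric decreasing rearrangement of $\phi$ and $n$ does not increase $\mathcal F_t$ [19]. Take a rearranged minimizing sequence $(\phi_i,n_i)$ for $\mathcal F_0$. By Helly's theorem a subsequence converges almost everywhere to some $(\phi,n)$.

For $a>0$, the functions $\phi_i^2$ are uniformly bounded and at most $1/(2|x|)$, so they converge in $L^{3/2}\cap L^2$. The $n_i$ are bounded in $L^2+L^3$. Hence $\int\phi_i^2n_i\to\int\phi^2n$, and $\mathcal F_0[\phi,n]\le\mathcal E_*$ by lower semicontinuity. In particular $a\int\phi'^2-2\int\phi^2n<0$. If $\int\phi^2<1$, normalizing $\phi$ would push the energy below $\mathcal E_*$. Thus $(\phi,n)$ is a minimizer and $\phi_i\to\phi$ in $L^2$. For $a=0$, the $n_i$ converge locally uniformly and the limit is again a minimizer.

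*The case $v=1$, $0<a<1$.* Put $n=\psi^2$. The eigenvalue in the equation for $\phi$ is negative, and a rescaling turns the Euler-Lagrange equations into Eq. (2) with $\gamma=(1-a)/a$. Every decaying solution of Eq. (2) obeys

$$
\phi'^2+\gamma\psi'^2-\phi^2+2\phi^2\psi^2-\psi^4=0 .
$$

At the origin this reads $\phi_0^2=\psi_0^4/(2\psi_0^2-1)$. Since $\psi''(0)\le0$, we have $\phi_0\ge\psi_0$, and so $1/2<\psi_0^2\le1$. In this range $\phi_0$ decreases strictly with $\psi_0$.

Two distinct solutions can therefore be labeled so that $\phi_1>\phi_2$ and $\psi_1<\psi_2$ at the origin. Their Wronskians vanish there and satisfy

$$
(\phi_1'\phi_2-\phi_1\phi_2')'=2(\psi_2^2-\psi_1^2)\phi_1\phi_2,
$$

$$
\gamma(\psi_1'\psi_2-\psi_1\psi_2')'=2(\psi_1^2-\psi_2^2-\phi_1^2+\phi_2^2)\psi_1\psi_2 .
$$

As long as both inequalities hold, $\phi_1/\phi_2$ increases and $\psi_1/\psi_2$ decreases. They consequently hold for all $x>0$. The first Wronskian is then positive and increasing, which contradicts decay. So the solution is unique.

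For $x>0$ we have $(\gamma\psi'^2-\psi^4)'=-4\phi^2\psi\psi'\ge0$. Hence $\gamma(\psi'/\psi)^2\le\psi^2$, strictly near the origin. Divide the second equation in (2) by $\psi$ and integrate over $[-x,x]$. The boundary term is nonpositive and tends to zero. This shows that $\int\psi^2$ is finite and that

$$
2\int\psi^2=2\int\phi^2+\gamma\int(\psi'/\psi)^2 .
$$

Therefore $1<F<2$.

*The case $a=0$.* Here $\psi''=2\psi^3$ for $x>0$, and $\psi'(0^+)=-\psi(0)$. The only nonzero decaying solution is $\psi=1/(1+|x|)$, as in Refs. [8,9]. It gives $\nu_*=2$.

*The case $a=1$.* Minimizing over $n$ gives $n=P'(2\phi^2)$. The equation for $\phi$ has the first integral $\phi'^2=\kappa^2\phi^2-P(2\phi^2)$, where $-\kappa^2$ is the eigenvalue. Thus $\phi$ is determined by $\phi(0)$.

For $0<v<1$ we have $P(\mu)=h_v^{-2}v^{-3}P_1(h_vv^2\mu)$. Taking $2h_vv^2\phi^2$ as the integration variable, with maximum $\mu_0$, we find

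$$
\int\phi^2=\frac{\mathcal I}{2\sqrt{h_vv^3}},\qquad\int n=\frac{v\,\mathcal J}{\sqrt{h_vv^3}} .
$$

The integral $\mathcal J$ converges because $P_1'(\mu)\le C\sqrt\mu$ for small $\mu$. Also,

$$
\mathcal I=\int_0^1dw\Big[\int_w^1r\,\frac{p'(r\mu_0)}{r\mu_0}\,dr\Big]^{-1/2},\qquad\frac{p'(\mu)}\mu=\frac{2f_1}{\mu^3}.
$$

By Lemma 3, $\mathcal I$ is strictly increasing in $\mu_0$. Normalization therefore fixes $\mu_0$ and gives Eq. (8).

At the endpoints, $P=\mu^2/4$ for $v=1$ and $P=2\mu^{3/2}/(3\pi)$ for $v=0$. The same quadratures are then elementary and give $\nu_*=1$ and $\nu_*^3=36/\pi^2$. The latter is the calculation of Ref. [6].

*The inequalities (9).* By Fatou's lemma and uniqueness, every rearranged minimizing sequence has $\liminf\int n_i\ge\nu_*$. This is the first inequality.

For the second, choose rearranged pairs $(\phi_t,n_t)$ within $t^2$ of $\mathcal E(\infty,t)$, and let $w_t=\int(W*\phi_t^2)n_t$. Coercivity bounds $w_t$, so these pairs form a minimizing sequence for $\mathcal F_0$ as $t\to0$. Hence $w_t\to\int(W*\phi^2)n\le\nu_*$. The claim follows from $\mathcal E_*\le\mathcal E(\infty,t)+t^2+tw_t$. ∎

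### D. Many-Body Problem

We now show that the functional (7) gives the exact limiting energy. The general strategy, localizing the impurity and reducing to finitely many modes, is that of Lieb and Thomas for the strongly coupled polaron [20]. Let $\hat w=K^{-1}\sum_jW(x_j-y)$.

**Proposition 2.** *For $0<\nu\le\infty$ and $0\le t\le1$,*

$$
\inf_{N\le\nu K}\ \inf\operatorname{spec}\,(H_N-t\hat w)\longrightarrow\mathcal E(\nu,t).\tag{10}
$$

*Proof. Upper bound.* By approximation we may take $\phi$ and $\sqrt n$ smooth and compactly supported. We multiply $\phi(y)$ by one of two heavy-atom states.

If $v=1$, we put $\lfloor K\int n\rfloor$ atoms in the orbital proportional to $\sqrt n$. The energy tends to $\mathcal F_t[\phi,n]$. For $a=0$ we afterwards let $\phi^2\to\delta(x)$.

If $v<1$, we use cells $J$ of length $d/K$ and fill each with the Dirichlet ground state of $\lfloor d\min_Jn\rfloor$ atoms. The energy tends to $\mathcal F_t[\phi,n]$ when first $K\to\infty$ and then $d\to\infty$.

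*Lower bound for $a>0$.* By localization and translation invariance we may confine the impurity to $|y|<L$, at a cost $C/L^2$. For fixed heavy positions $X$, its lowest energy is

$$
\Lambda(X)=\min_\phi\Lambda_\phi(X),\qquad\Lambda_\phi(X)=A\int\phi'^2-\frac1K\sum_jV_\phi(x_j).
$$

Cover $[-L-2R,L+2R]$ by cells of length $d$. Let $K\hat q$ be the number of atoms in these cells, and $Kq$ the largest number in any one of them. On each cell $J$, for any $l>0$,

$$
\max_J\phi^2\le\Big(\frac1d+\frac1l\Big)\int_J\phi^2+l\int_J\phi'^2 .\tag{11}
$$

With $l=A/(4q)$ this gives

$$
\Lambda_\phi\ge\frac A2\int\phi'^2-\frac{8q^2}A-C'q,
$$

where $C'$ depends on $d$, $L$ and $R$.

Fix $\theta\in(0,1/2)$. By Lemma 1, $\theta T$ supplies an energy $c\theta q^2/d$ whenever $q$ is large. If $d$ is small enough, this exceeds $-\Lambda$ for all $q$ above some $q_0$.

For $q\le q_0$, the minimizing $\phi$ lies in a bounded subset of $H_0^1(-L,L)$. Project it onto finitely many Dirichlet modes and normalize. As the number of modes grows, the result approximates $\phi$ uniformly, and its kinetic energy exceeds that of $\phi$ by an arbitrarily small amount. A finite net in this finite-dimensional space provides functions $\phi_1,\dots,\phi_m$, independent of $K$, such that

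$$
H_N-t\hat w\ge(1-\theta)T+\min_{0\le i\le m}\Lambda_i(X)-\theta .
$$

Here $\Lambda_i=\Lambda_{\phi_i}$ for $i\ge1$, and $\Lambda_0=0$.

We remove the minimum with the partition of unity $\chi_i^2\propto\exp[-\sqrt K\Lambda_i(X)]$. It satisfies

$$
\sum_i\chi_i^2\Lambda_i\le\min_i\Lambda_i+K^{-1/2}\ln(m+1).
$$

Also $|\partial_j\chi_i|\le C'K^{-1/2}\chi_i$, where $C'$ now depends on the net, and this derivative vanishes unless $x_j$ lies in the covered interval. For large $K$ we obtain

$$
H_N-t\hat w\ge\sum_i\chi_i\Big[(1-\theta)T+\Lambda_i-\frac{C'\hat q}K\Big]\chi_i-2\theta .
$$

Each bracket describes heavy atoms in a bounded external potential of compact support. By Lemma 1, its low-energy states have bounded $\langle T\rangle$. By Lemma 2, its lowest energy is asymptotically at least $\mathcal E_\theta$, the infimum of Eq. (7) with $\mathcal T$ replaced by $(1-\theta)\mathcal T$. This includes the bracket $i=0$, since $\mathcal E_\theta\le0$.

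The function $\theta\mapsto\mathcal E_\theta$ is concave and finite on $[0,1/2]$, so $\liminf_{\theta\to0}\mathcal E_\theta\ge\mathcal E(\nu,t)$. We let $\theta\to0$ and then $L\to\infty$.

*Lower bound for $a=0$.* Drop $-A\partial_y^2$ and set $y=0$. Apply Eq. (11) to $\sqrt{n_K}$. With Lemma 1 and $\langle T\rangle\ge B\int(\partial_x\sqrt{n_K})^2$, it bounds the total attraction by $\langle T\rangle/2+C$. Low-energy states thus have bounded $\langle T\rangle$, and Lemma 2 applies with locally uniform convergence. ∎

## III. BINDING THRESHOLDS

### A. Atoms outside the cluster

Proposition 2 determines energies only up to $o(1)$. For statement (ii) we must control distant, weakly bound atoms. For $\mu>0$ let

$$
\Omega(\mu)=\min_N\,(E_N+\mu N/K),
$$

and let $N_\mu$ attain the minimum.

**Proposition 3.** *For every $\epsilon>0$ there are $\mu_0$ and $D'$ such that, for all large $K$ and all $0<\mu\le\mu_0$,*

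$$
1+N_\mu/K\le(1+\nu_*+\epsilon)\,\mu^{-D'/K}.\tag{12}
$$

*Proof.* As in ionization bounds for atoms [21], we compare the system with one from which the outer particles have been removed.

Put $N=N_\mu$, and take a normalized state $\Psi$ with energy within $\eta$ of $E_N$. Only finitely many length scales occur below, and $\eta\to0$ at the end with $K$ and $\mu$ fixed. We therefore omit terms of order $\eta$. Let $K\bar q_s$ be the mean number of atoms with $|x_j-y|<s$, and put $q_s=\bar q_{2s}-\bar q_s$. Propositions 1 and 2 give, uniformly in $\mu\le\mu_0$,

$$
\langle H_N\rangle\le\Omega(\mu)\le\mathcal E_*+\mu_0\nu_*+o(1).\tag{13}
$$

*Removal of distant atoms.* Let $Y(X,y)$ be a Lipschitz function with $|Y-y|\le s/20$. Choose a smooth $\chi$ supported in $[-1/20,1/20]$ with $\int\chi^2=1$. Choose a smooth $\vartheta(x)$ equal to $0$ for $|x|\le0.6$ and to $\pi/2$ for $|x|\ge0.8$. For $z\in\mathbb R$ and $S\subset\{1,\dots,N\}$, define

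$$
\Psi_{z,S}=s^{-1/2}\chi\Big(\frac{Y-z}s\Big)\prod_{j\in S}\sin\vartheta\Big(\frac{x_j-z}s\Big)\prod_{j\notin S}\cos\vartheta\Big(\frac{x_j-z}s\Big)\,\Psi .
$$

In this piece, the atoms in $S$ do not touch the impurity, and all other atoms lie within $s$ of it. Drop the repulsion between the two groups, and let $T_S$ be the operator $T$ for the atoms in $S$. The localization formula gives

$$
\sum_S\int dz\,\Big\langle\Psi_{z,S},\Big(\Delta_S+T_S+\frac{\mu|S|}K\Big)\Psi_{z,S}\Big\rangle
\le\frac C{s^2}\Big[\Big\langle(\partial_yY)^2+\frac BK\sum_j(\partial_jY)^2\Big\rangle+Bq_{s/2}\Big],\tag{14}
$$

where $\Delta_S=E_{N-|S|}+\mu(N-|S|)/K-\Omega(\mu)\ge0$.

Apply Eq. (14) first with $Y=y$ and $s=r$. If $N-|S|<\nu_*K/2$, then Eqs. (9), (10) and (13) give $\Delta_S\ge c$ for small $\mu_0$. Let $\Pi_r$ be the probability that fewer than $\nu_*K/2$ atoms lie within $r$ of the impurity. It follows that

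$$
\Pi_r\le C(1+\bar q_r)/r^2 .\tag{15}
$$

*A center carried by the heavy atoms.* With $Y=y$, the cost of localizing a light impurity is too large for our purpose. We instead choose a $Y$ that hardly changes when the impurity moves inside the cloud.

Let $s$ be large, $r=s^{1/3}$ and $b=s/10$. Put $\zeta(x)=\min\{1,(2-|x|)_+\}$ and $\varkappa(x)=\frac12\operatorname{sgn}(x)(1-|x|/b)_+$. Define

$$
\omega(w)=\min\Big\{1,\frac2{\nu_*K}\sum_j\zeta\Big(\frac{x_j-w}r\Big)\Big\},\qquad
Y=y-\int\varkappa(y-w)\,\omega(w)\,dw .
$$

Then $|Y-y|\le b/2$, and

$$
\partial_yY=1-\omega(y)+\frac1{2b}\int_{y-b}^{y+b}\omega .
$$

The term $1-\omega(y)$ vanishes except on the event in Eq. (15). The last term lies in $[0,1]$ and has mean at most $Cr\bar q_s/s$. Furthermore $|\partial_jY|\le C/K$, and $\partial_jY=0$ unless $|x_j-y|<s$. The square bracket in Eq. (14) is therefore at most

$$
\mathcal R_s=C\big(s^{-2/3}+BK^{-2}\big)(1+\bar q_s)+Bq_{s/2}.
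$$

*Shell by shell.* Atoms with $s\le|x_j-y|<2s$ belong to $S$ and lie in $[z-3s,z+3s]$. We apply Lemma 1 to $T_S$ on this interval. For $\sigma\ge1/K$ and $M=\min\{s\sigma,h\sigma^2\}$, we have $\min\{sq^2,hq^3\}\ge M(q-\sigma)$ for all $q\geq0$. Equation (14) then yields

$$
cM(q_s-\sigma)_++\mu s^2(N/K-\bar q_s)\le C\mathcal R_s .\tag{16}
$$

Take $\sigma=D/K+s^{-1/6}$. If $s\ge R$ with $R$ large in terms of $D$, then $M\ge BD^2+\frac12s^{-1/3}$. Fix $\epsilon'\in(0,1/2)$, and choose $D$ so large that Eq. (16) implies

$$
q_s\le\epsilon'q_{s/2}+\big(Cs^{-1/6}+2D/K\big)(1+\bar q_s).
$$

The quantity $\Xi_s=1+\bar q_s+2\epsilon'q_{s/2}$ then satisfies

$$
\Xi_{2s}\le\big(1+Cs^{-1/6}+4D/K\big)\,\Xi_s .
$$

Iterating, and increasing $R$ if necessary, we find for $s=2^iR$ that

$$
\Xi_s\le(1+\epsilon')(1+2\epsilon')(1+\bar q_R)\,(s/R)^{6D/K}.\tag{17}
$$

It remains to bound the innermost and outermost atoms. Equations (10) and (13) give

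$$
t\bar q_R\le t\langle\hat w\rangle\le\mathcal E_*-\mathcal E(\infty,t)+\mu_0\nu_*+o(1).
$$

By Eq. (9), choosing first $t$ and then $\mu_0\le1/R$ small makes $\bar q_R\le\nu_*+\epsilon'$.

Finally, take $s=2^iR$ with $1/\mu\le s<2/\mu$. The second term of Eq. (16) gives $N/K-\bar q_s\le C\mu\,\Xi_s$. Together with Eq. (17), this proves Eq. (12) with $D'=6D$, once $\epsilon'$ and $\mu_0$ are small enough. ∎

### B. Critical atom number

*Proof of the Theorem.* We first work along a sequence with limit $(a,v)$. Proposition 2 gives $E_\infty\to\mathcal E_*<0$. With Eq. (9), it also gives statement (i) with $\nu_*K$ in place of $N_*$.

For large $K$, Eq. (12) implies $N_\mu/K\le C\mu^{-1/2}$. The definition of $\Omega$ gives $\Omega(\mu)-\Omega(\mu/2)\le\mu N_{\mu/2}/(2K)$. Summing over successive halvings of $\mu$, and using $\Omega(0^+)=E_\infty$, we get

$$
E_{N_\mu}-E_\infty\le\Omega(\mu)-E_\infty\le C\mu^{1/2}.
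$$

Put $\mu=e^{-\delta'K}$ with $\delta'$ small. Then Eq. (12) gives $N_\mu/K\le\nu_*+2\epsilon$. Since $E_N$ is nonincreasing and $\epsilon$ is arbitrary, statement (ii) follows with $\nu_*K$ in place of $N_*$.

These two statements imply that $\nu_*$ is continuous on $\Sigma$. To see this, let $\bar N$ be the smallest $N$ with $E_N-E_\infty\le e^{-\sqrt K}$. We have shown that $\bar N/K\to\nu_*(a,v)$ along every sequence with limit $(a,v)$. Suppose that $(a_i,v_i)\to(a,v)$ in $\Sigma$. For each $i$, choose a system with $K\ge i$, with $(A,u)$ within $1/i$ of $(a_i,v_i)$, and with $\bar N/K$ within $1/i$ of $\nu_*(a_i,v_i)$. These systems form a sequence with limit $(a,v)$, so $\nu_*(a_i,v_i)\to\nu_*(a,v)$.

By Eq. (8), this proves the continuity and the limits of $F$ and $G$. Since $\beta Z^3=u^3/(1-u)^3$, Eq. (4) can be written as

$$
\frac{N_*}K=\nu_*(1,u)\;\nu_*\Big(\frac1{1+\beta Z},1\Big).
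$$

If $v<1$, then $\beta Z\to0$ and the second factor tends to $1$. If $v=1$, the first factor tends to $1$ and $1/(1+\beta Z)\to a$. In both cases $N_*/K\to\nu_*(a,v)$.

Finally, suppose the Theorem failed for some $\epsilon$. There would be systems with $K\ge i$ that violate it for $\delta=1/i$. A subsequence has a limit in $\Sigma$, and this contradicts what we have just proved. ∎

### C. Clusters and inelastic processes

Table I lists the three limiting regimes. The energies, in the original units, are the values of $\mathcal F_0$ at its minimizers. In the middle regime the impurity and the cloud have the same profile, $n=\phi^2=\frac14\operatorname{sech}^2(x/2)$.

**TABLE I.** Leading behavior for $Z+\beta^{-1/3}\to\infty$.

| Regime | $N_*$ | $E_\infty$ |
|---|---|---|
| $\beta\gg Z^{-1}$ | $2Z$ | $-m_Hg_{HL}^2Z/3$ |
| $Z^{-3}\ll\beta\ll Z^{-1}$ | $Z$ | $-m_Lg_{HL}^2Z^2/24$ |
| $\beta\ll Z^{-3}$ | $(36/\pi^2\beta)^{1/3}$ | $-m_Lg_{HL}^2N_*^2/30$ |

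Reference [3] found that trimers and tetramers become more deeply bound as the impurity gets lighter. This trend does not carry over to the number of atoms held. Take $Z$ large and $N=\lfloor3Z/2\rfloor$. At $\beta=1$, and again at $\beta=Z^{-4}$, further atoms lower the energy by a finite fraction of $|E_\infty|$. At the intermediate value $\beta=Z^{-2}$, they lower it by at most $e^{-\delta Z}|E_\infty|$.

The minimum of the capacity is matched by a criterion that holds at every particle number.

**Proposition 4.** *If $N<Z+1$, then $\mathrm H_N\mathrm L$ is bound for every mass ratio. In particular, the tetramer is bound for all $\beta$ if $-1/2<\lambda<0$.*

*Proof.* We combine Zhislin's inductive argument with one-dimensional weak binding [22]. The case $N=1$ is the dimer. If $\mathrm H_{N-1}\mathrm L$ is bound, it has a normalized internal ground state $\Phi$ by the Hunziker-van Winter-Zhislin theorem [12]. Let $X_c$ be its center of mass, and take the trial state $\Phi\sqrt\alpha\,e^{-\alpha|x_N-X_c|}$. By dominated convergence, its energy in the original units is

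$$
E_{N-1}+\alpha\big[(N-1)g_{HH}-|g_{HL}|\big]+o(\alpha)
$$

as $\alpha\to0$. This lies below $E_{N-1}$ when $N-1<Z$. ∎

By statement (ii), no larger multiple of $Z$ can guarantee more than exponentially weak binding at all mass ratios.

Proposition 2 also extends the threshold conditions of Ref. [3] to large clusters. Consider $\mathrm H_j\mathrm L+\mathrm H_k\mathrm L\to\mathrm H_{j+k}\mathrm L+\mathrm L$, with $j/K\to\nu_1$ and $k/K\to\nu_2$. Multiplying $n$ by a factor close to one shows that $\mathcal E(\nu,0)$ is continuous in $\nu$. The energy released therefore tends to $\mathcal E(\nu_1,0)+\mathcal E(\nu_2,0)-\mathcal E(\nu_1+\nu_2,0)$. When this quantity is nonzero, its sign decides whether the reaction is energetically allowed.

## IV. CONCLUSION

We have obtained the limiting ground-state energies and the binding capacity of the $\mathrm H_N\mathrm L$ system for all mass ratios and all repulsive coupling ratios. The result extends the few-body diagram of Ref. [3] to large clusters and rests on proofs rather than on the Born-Oppenheimer approximation. It shows that the static value $2Z$ requires $\beta Z\gg1$, and that the capacity halves before it grows toward the fermionic value.

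Two limitations remain. The Theorem is asymptotic, with $\delta$ and $K_0$ not explicit, so it does not sharpen the numerical thresholds for trimers and tetramers. We have also not proved that $E_N$ becomes exactly constant at large $N$, only that the remaining binding energy is exponentially small.
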